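\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,a4wide}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\IN}{\mathbb N}
\newcommand{\IR}{\mathbb R}
\newcommand{\IC}{\mathbb C}
\newcommand{\IE}{\mathbb E}
\newcommand{\IP}{\mathbb P}
\newcommand{\IT}{\mathbb T}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\hg}{\hat g_n}
\newcommand{\hA}{\hat A}
\newcommand{\pnu}{{\boldsymbol\nu}}
\newcommand{\pmu}{{\boldsymbol\mu}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

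\title{Bayesian Operator Learning:\\ Exact Risk and Sharp Concentration for Gaussian Priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of a nonlinear operator $g_0$ between Hilbert spaces from $n$ random
evaluations in Gaussian white noise. For every centered Gaussian prior on the continuous operators
over a compact set, we show that the mean squared error of the posterior mean equals its value in
the Gaussian sequence model up to a factor $1+o(1)$, uniformly over all square integrable $g_0$.
No condition on eigenvalues or eigenfunctions is needed, and we bound the relative error to
optimal order. This removes the logarithm and the basis-dependent loss from the convergence theorem
of Reinhardt and Zech, and it gives contraction of the whole posterior. We also improve their
concentration inequality in each of its three regimes. The new tail bound is optimal for
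sufficiently regular $g_0$, and it holds in a range of prior smoothness which is sharp up to the
endpoint. As an application we determine the minimax exponent for operators that are holomorphic
and bounded on a Hilbert space neighborhood of the inputs, and we reach it with Gaussian priors
that do not depend on $g_0$.
\end{abstract}

\tableofcontents

\section{Introduction}
Solution operators of parametric differential equations are nonlinear maps between function
spaces, and one often wants to infer such a map from finitely many noisy evaluations. Gaussian
priors are attractive for this task because the posterior is explicit. Reinhardt and Zech
\cite{RZ} constructed the posterior for operator-valued priors and proved algebraic convergence
rates for its mean.

The natural benchmark for such rates is the Gaussian sequence model, in which every coefficient of
the unknown is observed directly with noise variance $1/n$. There the posterior is diagonal and
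its risk is an explicit sum, see, e.g., \cite{KVZ}. A random design couples all coefficients. This
raises three questions:
\begin{enumerate}[label=(\roman*)]
\item How much accuracy is lost through this coupling?
\item How likely are errors far above the typical one?
\item Are the resulting rates optimal for the operator classes that arise in applications?
\end{enumerate}
We show that asymptotically nothing is lost in the mean, that the coupling is visible in the tails,
and that Gaussian priors reach the minimax exponent for holomorphic operators.

\subsection{Outline and Contributions}
Let $\X,\Y$ be separable Hilbert spaces and let $\IP_X$ have compact support $K\subset\X$. We
observe $Z_i=g_0(X_i)+E_i$, $i=1,\dots,n$, with $X_i\sim\IP_X$ and white noise $E_i$ on $\Y$. The
prior is centered Gaussian, and its covariance on $L^2(K)=L^2(K,\IP_X;\Y)$ has eigenpairs
$(\kappa_j^2,\psi_j)$. Write $g_{0,j}$ for the coefficients of $g_0$ and $\hg$ for the posterior
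mean. The main result of \cite[Theorem 3.3, Corollary 3.5]{RZ} assumes
\begin{equation}\label{eq:poly}
|g_{0,j}|\lesssim j^{-q},\qquad \kappa_j\simeq j^{-r},\qquad \|\psi_j\|_\infty\lesssim j^\rho,
\qquad q>\tfrac12,\quad\rho\ge0,
\end{equation}
together with continuity of $g_0$ and $r>1+2\rho$. It is a concentration inequality which implies
\begin{equation}\label{eq:old}
\IE\|\hg-g_0\|_{L^2(K)}^2\lesssim\log(n)^2\,n^{-\frac{2\min\{q,r-2\rho\}-1}{2r}}.
\end{equation}
In the sequence model the risk of the posterior mean is
\begin{equation}\label{eq:Rn}
R_n(g_0)\coloneqq\sum_j\frac{g_{0,j}^2+n\kappa_j^4}{(1+n\kappa_j^2)^2}.
\end{equation}
The following is a short form of Theorem \ref{th:risk} and Corollary \ref{cor:rate}.

\begin{theorem}[Informal]\label{th:informal}
For every nonzero centered Gaussian prior on $C^0(K,\Y)$,
\[
\lim_{n\to\infty}\ \sup_{g_0\in L^2(K)}
\Bigl|\frac{\IE\|\hg-g_0\|_{L^2(K)}^2}{R_n(g_0)}-1\Bigr|=0.
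\]
If $|g_{0,j}|\lesssim j^{-q}$ and $\kappa_j\simeq j^{-r}$ with $q,r>1/2$, then, whatever the size
of the $\psi_j$,
\[
\IE\|\hg-g_0\|_{L^2(K)}^2\lesssim n^{-\frac{2\min\{q,r\}-1}{2r}}.
\]
\end{theorem}

Section \ref{sec:problem} introduces the model under a single hypothesis, bounded pointwise prior
variance. Section \ref{sec:risk} gives the non-asymptotic form of Theorem \ref{th:informal} and its
analogue for the full posterior. In Section \ref{sec:tail} we prove a concentration inequality
under \eqref{eq:poly} for all $r>\rho+1/2$. It has no plateau regime, in contrast to the one in
\cite{RZ}, and it is optimal for $q>\rho+1$. For $r<\rho+1/2$ the rate can fail even when $g_0=0$.
Section \ref{sec:minimax} shows minimax optimality over hyperrectangles without logarithmic
factors.

Section \ref{sec:applications} treats holomorphic operators. We close the gap between
$g_0$-dependent and $g_0$-independent priors described in \cite[Remark 4.7]{RZ}. We also prove a
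matching lower bound, which answers the question in \cite[Remark 2.3]{HWZ} at the level of
exponents.

\subsection{Existing Results}

\paragraph*{Statistical Learning Theory in Infinite Dimensions}
Algebraic rates for holomorphic operators under white noise were obtained in \cite{RWZ}. Hoang,
Wang and Zech \cite{HWZ} proved these rates minimax, up to an arbitrarily small loss in the
exponent, over a larger class in which boundedness is required only on an $\ell^1$-neighborhood of
the inputs. They leave open the smaller class used in \cite{HSZ,RWZ,RZ}. These results assume input
decay $s>1$, whereas ours hold for $s>1/2$.

\paragraph*{Bayesian Learning}
For linear operators, posterior contraction is studied in \cite{dH,Lin}. For scalar regression
with random design, Rosa \cite{Rosa} obtains $L^2$-contraction rates for bounded ground truths
under polynomial eigenvalue decay and an embedding condition. Opper and Vivarelli \cite{OV} showed
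that the sequence model gives a lower bound for the expected posterior variance; see also
\cite{SH}. Theorem \ref{th:risk} shows that this bound is asymptotically exact.

\paragraph*{Gaussian Process Regression and Kernel Methods}
The posterior mean is a kernel ridge estimator with parameter $1/n$. Upper bounds for such
estimators are given, among many others, in \cite{CDV,HKZ,FS}. Closest to our method are the
leave-one-out arguments of Zhang \cite{Zhang} and of Mourtada and Rosasco \cite{MR}. They need only
a bounded kernel and lose no logarithm, and the order of the upper bound in Theorem
\ref{th:informal} is what their scalar results lead one to expect. The bound in \cite{MR} is
one-sided, and it involves the first power of $1+n\kappa_j^2$ where \eqref{eq:Rn} has the second;
the resulting loss in the bias is discussed in \cite[Section 3]{MR}.

Closest to our conclusion is \cite{LGSL}. It gives a $1+o_{\IP}(1)$ formula for the conditional
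risk at a fixed scalar target, for a wider range of algorithms and regularization parameters. It
assumes power-law eigenvalues and eigenfunctions that are uniformly bounded on average. The
deterministic equivalents in \cite{CM} rest on concentration assumptions for the features. We are
not aware of an earlier result, even for $\Y=\IR$, that identifies the expected risk uniformly over
$L^2$ without such assumptions.

\subsection{Notation}
We write $\|\cdot\|$ and $\ip{\cdot}{\cdot}$ for the norm and inner product of $L^2(K)$, and
$\|g\|_\infty=\sup_{x\in K}\|g(x)\|_\Y$. Operator and Hilbert--Schmidt norms are
$\|\cdot\|_{\rm op}$ and $\|\cdot\|_\HS$, and $\preceq$ is the Loewner order. Constants $c,C>0$ and
those hidden in $\lesssim,\simeq$ may change from line to line. They never depend on $n$ or on the
deviation parameter $z$.

\section{Problem Formulation}\label{sec:problem}

\subsection{Measurement Model}
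Let $\IP_X$ be a probability measure on a Borel set $K\subseteq\X$, not necessarily compact, and
let $g_0\in L^2(K)$. The data are
\begin{equation}\label{eq:model}
(X_i,Z_i)_{i=1}^n,\qquad Z_i=g_0(X_i)+E_i .
\end{equation}
Here the $X_i\sim\IP_X$ and the isonormal Gaussian processes $E_i$ on $\Y$ are all independent.
The symbols $\IP$ and $\IE$ refer to this model, and $X$ denotes a generic design point.

\subsection{Prior Distribution}
Fix an orthonormal basis (ONB) $(\psi_j)$ of $L^2(K)$, with measurable representatives, and
numbers $\kappa_j\ge0$ with $\sum_j\kappa_j^2<\infty$. The prior is the law of
$G=\sum_j\kappa_j\xi_j\psi_j$ with independent standard normal $\xi_j$.

\begin{assumption}[Bounded variance]\label{ass:B}
$\displaystyle B\coloneqq\sup_{x\in K}\sup_{\|y\|_\Y\le1}\sum_j\kappa_j^2\ip{\psi_j(x)}{y}_\Y^2<\infty$.
\end{assumption}

The Cameron--Martin space $H$ has the ONB $(\kappa_j\psi_j)_{\kappa_j>0}$. Assumption \ref{ass:B}
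says that the evaluations $\Phi_x:H\to\Y$, $h\mapsto h(x)$, defined termwise in this basis, satisfy
$\|\Phi_x\|_{\rm op}^2\le B$. Put $T_x=\Phi_x^*\Phi_x$, and let $T\psi_j=\kappa_j^2\psi_j$, both on
$H$ and on $L^2(K)$. Then $T=\IE T_X\preceq BI$ on $H$, and
\begin{equation}\label{eq:T}
Tw=\IE[\Phi_X^*w(X)],\qquad\ip{Tw}{h}_H=\ip{w}{h},\qquad w\in L^2(K),\ h\in H.
\end{equation}
For $\tau\ge0$ let $A_\tau=I+\tau T$ and define the \emph{leverage}
\begin{equation}\label{eq:ell}
\ell_\tau\coloneqq\sup_{x\in K}\|\Phi_xA_\tau^{-1}\Phi_x^*\|_{\rm op}
=\sup\bigl\{\|h\|_\infty^2:\ \|h\|_H^2+\tau\|h\|^2\le1\bigr\}\le B.
\end{equation}

\begin{lemma}\label{lem:prior}
Assumption \ref{ass:B} holds, and $\ell_\tau\to0$ as $\tau\to\infty$, in each of the following
cases.
\begin{enumerate}[label=(\roman*)]
\item $K=\supp\IP_X$ is compact and the prior is a centered Gaussian measure on $C^0(K,\Y)$.
\item $\sum_j\kappa_j^2\|\psi_j\|_\infty^2<\infty$.
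\end{enumerate}
Under \eqref{eq:poly} with $r>\rho+1/2$, case (ii) applies and
$\tau\ell_\tau\lesssim\tau^{(2\rho+1)/(2r)}$ for $\tau\ge1$.
\end{lemma}

\subsection{Posterior Distribution}
Abbreviate $\Phi_i=\Phi_{X_i}$ and let $\hA_n=I+\sum_{i\le n}T_{X_i}$. Since
$\IE\tr T_X=\sum_j\kappa_j^2<\infty$, each $\Phi_i$ is a.s.\ Hilbert--Schmidt. Given $X_i$, the
vector $\Phi_i^*E_i$ is therefore Gaussian in $H$ with covariance $T_{X_i}$.

\begin{lemma}\label{lem:posterior}
Under Assumption \ref{ass:B} the posterior $\Pi_n$ is a.s.\ Gaussian with mean
\[
\hg=\hA_n^{-1}\sum_{i=1}^n\Phi_i^*Z_i
\]
and with covariance $\hA_n^{-1}$ in the coordinates of $H$. In particular,
$\int\|g-\hg\|^2\,\mathrm d\Pi_n(g)=\tr(T\hA_n^{-1})$.
\end{lemma}

Both lemmas are standard; proofs are in Appendix \ref{app:problem}. By uniqueness of conditional
distributions, $\hg$ is the estimator of \cite{RZ} in the setting considered there.

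\section{Posterior Analysis for Gaussian Priors}\label{sec:analysis}

\subsection{Posterior Mean Estimator}\label{sec:risk}
Besides \eqref{eq:Rn} we need the posterior variance in the sequence model,
\[
S_n\coloneqq\sum_j\frac{\kappa_j^2}{1+n\kappa_j^2}.
\]
Our main result is proved in Appendix \ref{app:risk}.

\begin{theorem}[Exact risk]\label{th:risk}
Let Assumption \ref{ass:B} hold. There is a constant $C_B$, depending only on $B$, such that for
all $n\in\IN$ and all $g_0\in L^2(K)$
\begin{align}
\bigl|\IE\|\hg-g_0\|^2-R_n(g_0)\bigr|&\le C_B\,\ell_n\,R_n(g_0),\label{eq:main1}\\
\Bigl|\IE\int\|g-\hg\|^2\,\mathrm d\Pi_n(g)-S_n\Bigr|&\le C_B\,\ell_n\,S_n.\label{eq:main2}
\end{align}
\end{theorem}

Together with Lemma \ref{lem:prior}, this gives the limit in Theorem \ref{th:informal}.

\begin{remark}
The order $\ell_n$ in \eqref{eq:main1} cannot be improved. Let $\IP_X$ be uniform on $\{0,1\}$, and
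let $G(0),G(1)$ be independent standard normal, so that $\ell_n=(1+n/2)^{-1}$. For
$g_0=a\mathbf 1_{\{0\}}$ and $a\to\infty$, the ratio of the risk to $R_n(g_0)$ tends to
$(1+n/2)^2\,\IE(1+N)^{-2}$ with $N\sim\mathrm{Bin}(n,1/2)$. This equals $1+3/n+o(1/n)$.
\end{remark}

\begin{corollary}\label{cor:rate}
Let Assumption \ref{ass:B} hold, let $|g_{0,j}|\lesssim j^{-q}$ and $\kappa_j\simeq j^{-r}$ with
$q,r>1/2$, and put
\[
\delta_n\coloneqq n^{-\frac{2\min\{q,r\}-1}{4r}}.
\]
Then
\[
\IE\|\hg-g_0\|^2\le\IE\int\|g-g_0\|^2\,\mathrm d\Pi_n(g)\lesssim\delta_n^2,
\]
so that $\IE\,\Pi_n(\|g-g_0\|>M\delta_n)\lesssim M^{-2}$. If $\ell_n\to0$ and
$|g_{0,j}|\simeq j^{-q}$, then $\IE\|\hg-g_0\|^2\simeq\delta_n^2$ for large $n$.
\end{corollary}
\begin{proof}
Split the sums at $J=n^{1/(2r)}$ and let $p=\min\{q,r\}$. This gives
\[
R_n(g_0)+S_n\lesssim n^{-1}\sum_{j\le J}j^{2r-2p}+\sum_{j>J}j^{-2p}\lesssim J^{1-2p}=\delta_n^2.
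\]
If $|g_{0,j}|\simeq j^{-q}$, the indices $j>J$ alone give $R_n(g_0)\gtrsim J^{1-2q}+J^{1-2r}$. Now
apply Theorem \ref{th:risk}.
\end{proof}

\subsection{Concentration}\label{sec:tail}
Under \eqref{eq:poly} define
\[
\alpha=\frac{2r}{2\rho+1},\qquad\gamma=\min\Bigl\{1,\frac{2q-1}{2\rho+1}\Bigr\},\qquad
\Delta_n(z)=\begin{cases}z/n+n(z/n)^{\alpha+\gamma},&z\le n,\\ z,&z>n.\end{cases}
\]
The next theorem is proved in Appendix \ref{app:tail}.

\begin{theorem}[Concentration]\label{th:tail}
Let \eqref{eq:poly} hold with $r>\rho+1/2$ and $q\ne\rho+1$, and let $\|g_0\|_\infty<\infty$. Then
for all $n\in\IN$ and $z\ge1$
\begin{equation}\label{eq:tail}
\IP\Bigl(\|\hg-g_0\|^2>C\bigl(\delta_n^2+\Delta_n(z)\bigr)\Bigr)\le Ce^{-z}.
\end{equation}
The constant depends only on $q,r,\rho$, $\|g_0\|_\infty$ and the constants in \eqref{eq:poly}. For
$q=\rho+1$ the bound holds with $\log(en)^2\Delta_n(z)$ in place of $\Delta_n(z)$. The same
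statements hold for a draw from $\Pi_n$ in place of $\hg$.
\end{theorem}

To compare with \cite[Theorem 3.3]{RZ}, let $q\neq\rho+1$ and solve for $z$. For
$\delta\ge C\delta_n$ we get $\IP(\|\hg-g_0\|\ge\delta)\le C\exp(-\Lambda/C)$, where
\[
\Lambda=\begin{cases}
\min\bigl\{n\delta^2,\ n(\delta^2/n)^{1/(\alpha+\gamma)}\bigr\},&\delta\le\sqrt n,\\
\delta^2,&\delta\ge\sqrt n.\end{cases}
\]
In particular $\Lambda\ge\min\{n\delta^2,n^{(2r-2\rho-1)/(2r)}\}$. The exponents in \cite{RZ} are
\[
n^{\frac{2r-4\rho-1}{2r}}\delta^2,\qquad n^{\frac{2r-4\rho-2}{2r}},\qquad
n^{-\frac{2r+2\rho+1}{r}}\delta^2
\]
for $\delta\le n^{-1/(4r)}$, for intermediate $\delta$, and for $\delta\ge n^{3/2}$, respectively.
Each is smaller than $\Lambda$ by a power of $n$.

The sequence model has the deviation term $z/n$ for all $z$, and it needs only $r>1/2$. Neither
property carries over to random design, as the next result shows; see Appendix \ref{app:sharp}.

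\begin{proposition}[Sharpness]\label{prop:sharp}
Let $\rho\ge0$, $r>1/2$, $\Y=\IR$ and $g_0=0$. In each of the following cases there are a design
with compact support in $\IR$, a continuous ONB and weights $\kappa_j$ that satisfy \eqref{eq:poly}
and have the stated property.
\begin{enumerate}[label=(\roman*)]
\item If $r>\rho+1/2$, then $\IP(\|\hg\|^2\ge c\Delta_n(z))\ge e^{-Cz}$ for all large $n$ and all
$z\ge1$, where $\gamma=1$.
\item If $r<\rho+1/2$, then $\IE\|\hg\|^2\gtrsim n^{-(2r-1)/(2\rho+1)}$ for large $n$. This is of
larger order than $R_n(0)\simeq n^{-(2r-1)/(2r)}$.
\end{enumerate}
\end{proposition}

Part (ii) also shows that Assumption \ref{ass:B} cannot be dropped from Corollary \ref{cor:rate}.

\subsection{Minimax Optimality}\label{sec:minimax}
Every prior with bounded variance is minimax, up to a constant, over its own hyperrectangle
$\Theta=\{g\in L^2(K):|\ip{g}{\psi_j}|\le\kappa_j\text{ for all }j\}$. The proof is in Appendix
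\ref{app:minimax}.

\begin{theorem}\label{th:minimax}
Under Assumption \ref{ass:B}, for all $n\in\IN$,
\[
\frac{S_n}{32}\le\inf_{\tilde g_n}\sup_{g_0\in\Theta}\IE\|\tilde g_n-g_0\|^2
\le\sup_{g_0\in\Theta}\IE\|\hg-g_0\|^2\le(1+C_B\ell_n)S_n,
\]
where the infimum is over all estimators.
\end{theorem}

For $\kappa_j=j^{-q}$ we have $S_n\sim\frac{\pi/(2q)}{\sin(\pi/(2q))}\,n^{-(2q-1)/(2q)}$. For
uniformly bounded bases, this removes the factor $\log(n)^2$ from \cite[Theorem 3.11]{RZ} and
extends its range from $q>1$ to $q>1/2$.

\section{Applications}\label{sec:applications}

\subsection{Bayesian Learning of Holomorphic Operators}
We use the setting of \cite[Section 4.1]{RZ}, but allow all $s>1/2$. Let $(\phi_j)_{j\in\IN}$ and
$(\eta_k)_{k\in\IN}$ be ONBs of $\X$ and $\Y$, let $\theta_j\simeq j^{-1}$ and $R,t>0$, and put
\[
\sigma(\boldsymbol y)=R\sum_j\theta_j^sy_j\phi_j,\qquad K=\sigma([-1,1]^\IN),\qquad
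\|v\|_{\Y^t}^2=\sum_k\theta_k^{-2t}|\ip{v}{\eta_k}_\Y|^2.
\]
The design is $\IP_X=\sigma_\#\pi$, where $\pi$ is uniform on $[-1,1]^\IN$. The maps
$\psi_{\pnu,k}=(L_\pnu\circ\sigma^{-1})\eta_k$ form an ONB of $L^2(K)$. Here $\pnu$ runs over the
finitely supported multiindices, and $L_\pnu$ is the normalized tensor Legendre polynomial, so
$\|\psi_{\pnu,k}\|_\infty^2=\prod_j(2\nu_j+1)$.

Fix $M>0$ and an open set $O\supset K$ in the complexification of $\X$. Let $\mathcal H$ be the
class of all $g:K\to\Y$ that extend holomorphically to $O$ with $\sup_O\|g\|_{\Y^t}\le M$. Since
$K$ is compact, it has positive distance from the complement of $O$.

\begin{lemma}\label{lem:legendre}
Let $\varrho_j>0$ satisfy $R^2\sum_j\theta_j^{2s}\varrho_j^2<\operatorname{dist}(K,O^c)^2$, and put
$w_\pnu=\prod_j(1+\varrho_j^2)^{\nu_j}$. Then
\[
\sum_{\pnu,k}w_\pnu\,\theta_k^{-2t}\ip{g}{\psi_{\pnu,k}}^2\le M^2\qquad\text{for all }g\in\mathcal H.
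\]
\end{lemma}

This is a variant of the weighted summability estimates of Bachmayr, Cohen and Migliorati
\cite{BCM}. Given $q\in(1/2,s)$, fix $\varsigma\in(q-1/2,s-1/2)$. Then $\varrho_j=cj^\varsigma$ is
admissible for small $c$, and we choose the prior weights
\begin{equation}\label{eq:holoprior}
\kappa_{\pnu,k}=w_\pnu^{-q/(2q-1)}\,k^{-q}.
\end{equation}
They depend neither on $g_0$ nor on $n$.

\begin{theorem}\label{th:holo}
Let $s>1/2$ and $t>0$.
\begin{enumerate}[label=(\roman*)]
\item If $1/2<q<s$ and $q\le t+1/2$, the prior \eqref{eq:holoprior} satisfies Assumption
\ref{ass:B}, and
\[
\sup_{g_0\in\mathcal H}\IE\|\hg-g_0\|^2\le
\sup_{g_0\in\mathcal H}\IE\int\|g-g_0\|^2\,\mathrm d\Pi_n(g)\lesssim n^{-\frac{2q-1}{2q}}.
\]
\item If $O$ is bounded, then for every $\eps>0$
\[
\inf_{\tilde g_n}\sup_{g_0\in\mathcal H}\IE\|\tilde g_n-g_0\|^2
\gtrsim n^{-\frac{2t}{2t+1}}+n^{-\frac{2s-1}{2s}-\eps}.
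\]
\end{enumerate}
\end{theorem}

The lemma and the theorem are proved in Appendix \ref{app:applications}. The minimax exponent over
$\mathcal H$ is thus $1-1/(2\min\{s,t+1/2\})$. For $t<s-1/2$ the two bounds agree up to constants,
with no loss in the exponent. The $g_0$-independent prior in \cite[Corollary 4.4]{RZ} has
$\min\{s,t\}$ in place of $\min\{s,t+1/2\}$, and needs $s>1$ and $t>1/2$.

\subsection{Diffusion Equation on the Torus}
Let $\bar a,f\in C^\infty(\IT^2)$ with $\int f=0$. Let $g_0(a)$ be the mean-zero solution $v$ of
$-\nabla\cdot((\bar a+a)\nabla v)=f$. As in \cite[Section 4.2]{RZ}, take $\X=H^{s_0}(\IT^2)$ and
$\Y=H^1(\IT^2)$ with Fourier bases ordered by frequency. Then $\Y^t=H^{1+2t}(\IT^2)$, and the input
regularity is $\beta=s_0+2s$.

\begin{proposition}\label{prop:darcy}
Let $\beta>2$, $s_0=\beta/2$ and $s=\beta/4$, and suppose that $\bar a+a>0$ for all $a\in K$. For
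every $\eps>0$ a prior of the form \eqref{eq:holoprior} achieves
\[
\IE\|\hg-g_0\|^2\lesssim n^{-\frac{\beta-2}{\beta}+\eps}.
\]
\end{proposition}
\begin{proof}
Let $0<2t<\mu<s_0-1$ with $\mu\notin\IN$, so that $H^{s_0}\subset C^\mu$. The differential
operator maps the mean-zero H\"older--Zygmund space $C^{\mu+1}$ to the mean-zero space $C^{\mu-1}$,
and it depends affinely and continuously on $a$. By Schauder theory it is invertible for $a\in K$.
Inversion is holomorphic on the open set of invertible operators, $K$ is compact, and
$C^{\mu+1}\subset H^{1+2t}$. Hence $g_0\in\mathcal H$ for some $O$ and $M$; compare
\cite[Proposition 3]{HSZ}. Apply Theorem \ref{th:holo} (i) with $q=t+1/2$, which can be taken
arbitrarily close to $\beta/4$.
\end{proof}

In \cite[Proposition 4.6]{RZ} this exponent requires $\beta>4$ and a prior built from the
coefficients of $g_0$. Without that knowledge, the exponent obtained there is
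$(\beta-3)/(\beta-1)$ for $\beta>5$ and $(\beta-4)/2$ for $4<\beta\le5$.

\section{Conclusion and Outlook}
For Gaussian priors on continuous operators, the $L^2$-risk under random design is asymptotically
that of the sequence model, including the constant and uniformly in the ground truth. The size of
the eigenfunctions enters only the relative error and the tails.

Some questions remain. We have not shown that $\Delta_n(z)$ is optimal for $q\le\rho+1$. The
endpoint $r=\rho+1/2$ is covered only in expectation, and only when Assumption \ref{ass:B} holds.
For $t\ge s-1/2$, Theorem \ref{th:holo} determines the minimax exponent but not the subpolynomial
factors. We have not addressed the supremum norm or Bernstein--von Mises theorems.

\begin{thebibliography}{99}
\bibitem{Lin} \emph{Adaptive Bayesian learning of linear operators}. arXiv:2612.14302, 2026.
\bibitem{BCM} M.~Bachmayr, A.~Cohen, G.~Migliorati. Sparse polynomial approximation of parametric
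elliptic PDEs. Part I: affine coefficients. \emph{ESAIM Math. Model. Numer. Anal.} 51, 2017.
\bibitem{Bog} V.~I.~Bogachev. \emph{Gaussian Measures}. AMS, 1998.
\bibitem{CDV} A.~Caponnetto, E.~De Vito. Optimal rates for the regularized least-squares
algorithm. \emph{Found. Comput. Math.} 7, 2007.
\bibitem{CM} C.~Cheng, A.~Montanari. Dimension free ridge regression. arXiv:2210.08571.
\bibitem{FS} S.~Fischer, I.~Steinwart. Sobolev norm learning rates for regularized least-squares
algorithms. \emph{J. Mach. Learn. Res.} 21, 2020.
\bibitem{HSZ} L.~Herrmann, C.~Schwab, J.~Zech. Neural and spectral operator surrogates: unified
construction and expression rate bounds. \emph{Adv. Comput. Math.} 50, 2024.
\bibitem{HWZ} L.~D.~Hoang, S.~Wang, J.~Zech. Minimax operator learning for holomorphic maps between
Hilbert spaces. arXiv:2610.07295, 2026.
\bibitem{dH} M.~V.~de Hoop, N.~B.~Kovachki, N.~H.~Nelsen, A.~M.~Stuart. Convergence rates for
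learning linear operators from noisy data. arXiv:2108.12515.
\bibitem{HKZ} D.~Hsu, S.~M.~Kakade, T.~Zhang. Random design analysis of ridge regression.
arXiv:1106.2363.
\bibitem{Kah} J.-P.~Kahane. \emph{Some Random Series of Functions}. 2nd ed., Cambridge, 1985.
\bibitem{KVZ} B.~T.~Knapik, A.~W.~van der Vaart, J.~H.~van Zanten. Bayesian inverse problems with
Gaussian priors. \emph{Ann. Statist.} 39, 2011.
\bibitem{LGSL} Y.~Li, W.~Gan, Z.~Shi, Q.~Lin. Generalization error curves for analytic spectral
algorithms under power-law decay. arXiv:2401.01599.
\bibitem{MR} J.~Mourtada, L.~Rosasco. An elementary analysis of ridge regression with random
design. arXiv:2203.08564.
\bibitem{OV} M.~Opper, F.~Vivarelli. General bounds on Bayes errors for regression with Gaussian
processes. \emph{Adv. Neural Inf. Process. Syst.} 11, 1999.
\bibitem{RWZ} N.~Reinhardt, S.~Wang, J.~Zech. Statistical learning theory for neural operators.
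arXiv:2412.17582.
\bibitem{RZ} N.~Reinhardt, J.~Zech. Bayesian operator learning: posterior existence and convergence
of point estimates for Gaussian priors. arXiv:2610.03666, 2026.
\bibitem{Rosa} P.~Rosa. $L^2$-posterior contraction rates for Gaussian process and random series
priors in Bayesian nonparametric regression models. arXiv:2512.20503.
\bibitem{SH} P.~Sollich, A.~Halees. Learning curves for Gaussian process regression: approximations
and bounds. arXiv:cond-mat/0105015.
\bibitem{SV} N.~Srivastava, R.~Vershynin. Covariance estimation for distributions with $2+\eps$
moments. \emph{Ann. Probab.} 41, 2013.
\bibitem{Tropp} J.~A.~Tropp. An introduction to matrix concentration inequalities.
\emph{Found. Trends Mach. Learn.} 8, 2015.
\bibitem{Tsy} A.~B.~Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.
\bibitem{Zhang} T.~Zhang. Leave-one-out bounds for kernel methods. \emph{Neural Comput.} 15, 2003.
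\end{thebibliography}

\appendix
\section{Proofs of Section \ref{sec:problem}}\label{app:problem}

\subsection{Proof of Lemma \ref{lem:prior}}
In case (i) the inclusion $C^0(K,\Y)\to L^2(K)$ is continuous and injective. Hence the prior has
the same Cameron--Martin space in both spaces, and we take continuous representatives of its
elements. The unit ball of $H$ is compact in $C^0(K,\Y)$, and the series for $G$ converges there
a.s.\ \cite[Sections 3.2 and 3.5]{Bog}. In particular $B<\infty$. If $\|h_k\|_H\le1$ and
$\|h_k\|\to0$, every uniform limit point of $(h_k)$ vanishes. By compactness
$\|h_k\|_\infty\to0$, and \eqref{eq:ell} gives $\ell_\tau\to0$.

In case (ii), bounding the operator norm by the trace gives
\[
\ell_\tau\le\sum_j\frac{\kappa_j^2\|\psi_j\|_\infty^2}{1+\tau\kappa_j^2}.
\]
This is finite at $\tau=0$ and tends to zero by dominated convergence. Under \eqref{eq:poly}, split
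the sum at $j=\tau^{1/(2r)}$ to obtain the last claim. \qed

\subsection{Proof of Lemma \ref{lem:posterior}}
Condition on the design, and regard $G$ as the isonormal process on $H$ with coordinates $\xi_j$.
In the Bayesian model $Z_i=\Phi_iG+E_i$, so
\[
G-\hg=\hA_n^{-1}\Bigl(G-\sum_i\Phi_i^*E_i\Bigr).
\]
This centered Gaussian process has covariance $\hA_n^{-1}\hA_n\hA_n^{-1}=\hA_n^{-1}$. Its
cross-covariance with $Z_i$ is $\hA_n^{-1}(\Phi_i^*-\Phi_i^*)=0$, so it is independent of the
observations. This identifies the posterior. By the Cameron--Martin theorem, the laws of the data
for different $g_0$ are equivalent to each other and to their prior mixture. The formula therefore
holds a.s.\ under every $g_0$. \qed

\section{Proofs of Section \ref{sec:analysis}}

\subsection{Proof of Theorem \ref{th:risk}}\label{app:risk}
We use exchangeability as in \cite{Zhang,MR}, but apply it to the \emph{difference} between the
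estimator and its population version. This difference solves a linear equation whose right-hand
side is a centered sum, which produces the factor $\ell_n$. Step 1 bounds the expected resolvent.
Steps 2 and 3 treat noiseless data. Step 4 reduces the noise to that case, and Step 5 concludes.
Throughout this subsection, constants depend only on $B$.

\medskip\noindent{\bf Step 1 (expected resolvent).}
Let $M\succeq I$ be a deterministic bounded operator on $H$. The Woodbury identity reads
\begin{equation}\label{eq:woodbury}
M^{-1}-(M+T_x)^{-1}=M^{-1}\Phi_x^*(I+\Phi_xM^{-1}\Phi_x^*)^{-1}\Phi_xM^{-1}.
\end{equation}
The middle factor is at least $(1+B)^{-1}I$. This gives the first of the inequalities
\begin{equation}\label{eq:onestep}
M^{-1}-\IE(M+T_X)^{-1}\succeq\frac{M^{-1}TM^{-1}}{1+B},\qquad
M^{-1}-(M+aT)^{-1}\preceq aM^{-1}TM^{-1}\quad(a\ge0).
\end{equation}
The second follows from $1-(1+x)^{-1}\le x$. Hence
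$\IE(M+T_X)^{-1}\preceq(M+T/(1+B))^{-1}$. Apply this conditionally to replace the summands of
$\hA_m$ one at a time. Since $A_n\preceq(1+B)A_{n-1}$, we obtain
\begin{equation}\label{eq:resolvent}
\IE\hA_m^{-1}\preceq A_{m/(1+B)}^{-1}\preceq(1+B)^2A_n^{-1}\quad(m\ge n-1),\qquad
\ell_{n-1}\le(1+B)\ell_n.
\end{equation}

\medskip\noindent{\bf Step 2 (fluctuation of the noiseless estimator).}
Let $\hg^\circ=\hA_n^{-1}\sum_{i\le n}\Phi_i^*g_0(X_i)$ and $u=A_n^{-1}g_0$. Then
$g_0-u=nTu\in H$. Take one more independent design point $X_{n+1}$. For $w\in L^2(K)$ define
\[
V_i(w)=\Phi_i^*w(X_i)-Tw,\qquad D_m=\hA_m^{-1}\sum_{i\le m}V_i(u).
\]
By \eqref{eq:T} the $V_i(w)$ are i.i.d., centered and square integrable in $H$. Multiplying by
$\hA_n$ shows $\hg^\circ-nTu=D_n$, that is,
\begin{equation}\label{eq:D}
g_0-\hg^\circ=u-D_n.
\end{equation}
For $m\in\{n,n+1\}$ and a random element $U$ of $H$, put
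$[U]_m^2=\IE\ip{U}{\hA_{m-1}^{-1}U}_H$. The vector $V_m(w)$ is independent of $\hA_{m-1}$, and
centering reduces second moments. So \eqref{eq:resolvent} gives
\begin{equation}\label{eq:V}
[V_m(w)]_m^2\le(1+B)^2\,\IE\ip{w(X)}{\Phi_XA_n^{-1}\Phi_X^*w(X)}_\Y\le(1+B)^2\ell_n\|w\|^2.
\end{equation}
From $\hA_mD_m=\hA_{m-1}D_{m-1}+V_m(u)$ we get the update formula
\begin{equation}\label{eq:update}
D_m-D_{m-1}=\hA_{m-1}^{-1}U_m,\qquad U_m\coloneqq V_m(u)-\Phi_m^*D_m(X_m).
\end{equation}
Let $p_m=\IE\ip{V_m(u)}{D_m}_H$. By exchangeability,
\[
p_m=\frac1m\IE\ip{\hA_mD_m}{D_m}_H\ge\IE\|D_m(X_m)\|_\Y^2.
\]
Consequently $[U_m]_m\le[V_m(u)]_m+\sqrt{Bp_m}$. On the other hand
$\IE\ip{V_m(u)}{D_{m-1}}_H=0$, so \eqref{eq:update} and Cauchy--Schwarz give
\[
p_m\le[V_m(u)]_m[U_m]_m\le[V_m(u)]_m^2+[V_m(u)]_m\sqrt{Bp_m}.
\]
Thus $p_m\le(2+B)[V_m(u)]_m^2$, and by \eqref{eq:V}
\begin{equation}\label{eq:pm}
p_m+[U_m]_m^2\lesssim\ell_n\|u\|^2.
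\end{equation}
Now evaluate \eqref{eq:update} with $m=n+1$ at $X_{n+1}$, which is independent of $D_n$. Using
$\hA_n^{-2}\preceq\hA_n^{-1}$, we find
\begin{equation}\label{eq:second}
\IE\|D_n\|^2=\IE\|D_n(X_{n+1})\|_\Y^2\le2p_{n+1}+2B[U_{n+1}]_{n+1}^2\lesssim\ell_n\|u\|^2.
\end{equation}

\medskip\noindent{\bf Step 3 (mean of the fluctuation).}
We have $\IE\hA_nD_n=0$ and $\IE(T-T_{X_n})D_{n-1}=0$. With exchangeability and \eqref{eq:update},
\[
A_n\IE D_n=\IE(A_n-\hA_n)D_n=n\,\IE(T-T_{X_n})D_n=n\,\IE(T-T_{X_n})\hA_{n-1}^{-1}U_n.
\]
For $w\in L^2(K)$ let $h=nA_n^{-1}Tw\in H$, so that $\|h\|\le\|w\|$. By \eqref{eq:T},
\[
\ip{w}{\IE D_n}=\ip{A_n^{-1}Tw}{A_n\IE D_n}_H=-\IE\ip{V_n(h)}{\hA_{n-1}^{-1}U_n}_H.
\]
The last expression is at most $[V_n(h)]_n[U_n]_n$ in modulus. Hence \eqref{eq:V} and \eqref{eq:pm}
yield
\begin{equation}\label{eq:first}
\|\IE D_n\|\lesssim\ell_n\|u\|.
\end{equation}
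Expanding the square in \eqref{eq:D} and using \eqref{eq:second} and \eqref{eq:first} gives
\begin{equation}\label{eq:bias}
\IE\|\hg^\circ-g_0\|^2=(1+O(\ell_n))\sum_j\frac{g_{0,j}^2}{(1+n\kappa_j^2)^2}.
\end{equation}
For later use, note that if $g_0\in H$, then $g_0-\hg^\circ=\hA_n^{-1}g_0$ and
$D_n=(A_n^{-1}-\hA_n^{-1})g_0$.

\medskip\noindent{\bf Step 4 (noise).}
In this step, Hilbert--Schmidt norms are those of operators from $\Y$ to $L^2(K)$. By
exchangeability,
\[
\IE\|\hg-\hg^\circ\|^2=n\,\IE\|\hA_n^{-1}\Phi_n^*\|_\HS^2.
\]
Let $\IE'$ denote expectation given $X_n$, and put
\[
W=A_{n-1}^{-1}\Phi_n^*,\qquad F=\hA_{n-1}^{-1}\Phi_n^*-W,\qquad
L=\Phi_n\hA_{n-1}^{-1}\Phi_n^*,\qquad P=L(I+L)^{-1}.
\]
By \eqref{eq:woodbury}, $\hA_n^{-1}\Phi_n^*=(W+F)(I-P)=W+Q$, where $Q=F(I-P)-WP$.

Apply \eqref{eq:second} and \eqref{eq:first}, with sample size $n-1$, to the ground truths
$\Phi_n^*\eta\in H$, and sum over $\eta$ in an ONB of $\Y$. This gives
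\[
\IE'\|F\|_\HS^2\lesssim\ell_n\|W\|_\HS^2,\qquad\|\IE'F\|_\HS\lesssim\ell_n\|W\|_\HS.
\]
For $n=1$ these bounds are trivial, since $F=0$. Next, $0\preceq P\preceq I$ and
$P^2\preceq P\preceq L$, while $\IE'L\preceq(1+B)^2\ell_nI$ by \eqref{eq:resolvent}. Therefore
\[
\IE'\|WP\|_\HS^2\le\IE'\ip{W}{WP}_\HS\lesssim\ell_n\|W\|_\HS^2.
\]
It follows that $\IE'\|Q\|_\HS^2\lesssim\ell_n\|W\|_\HS^2$. It also follows that each term in
\[
\IE'\ip{W}{Q}_\HS=\ip{W}{\IE'F}_\HS-\IE'\ip{WP}{F}_\HS-\IE'\ip{W}{WP}_\HS
\]
is $O(\ell_n)\|W\|_\HS^2$. Hence $\IE'\|W+Q\|_\HS^2=(1+O(\ell_n))\|W\|_\HS^2$.

Finally, $\IE\|W\|_\HS^2=\sum_j\kappa_j^4(1+(n-1)\kappa_j^2)^{-2}$. Testing \eqref{eq:ell} with a
multiple of $\psi_j$ shows $\kappa_j^2/(1+(n-1)\kappa_j^2)\le\ell_{n-1}$. Replacing $n-1$ by $n$
thus changes each term by a factor $1+O(\ell_n)$. We conclude that
\begin{equation}\label{eq:variance}
\IE\|\hg-\hg^\circ\|^2=(1+O(\ell_n))\sum_j\frac{n\kappa_j^4}{(1+n\kappa_j^2)^2}.
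\end{equation}

\medskip\noindent{\bf Step 5 (conclusion).}
Given the design, $\hg-\hg^\circ$ is centered with covariance $\hA_n^{-1}-\hA_n^{-2}$ in $H$. Adding
\eqref{eq:bias} and \eqref{eq:variance} therefore proves \eqref{eq:main1}. Moreover,
\[
\IE\tr(T\hA_n^{-1})=\sum_j\IE\|\hA_n^{-1}\kappa_j\psi_j\|^2+\IE\|\hg-\hg^\circ\|^2.
\]
Applying \eqref{eq:bias} to each $g_0=\kappa_j\psi_j$ and adding \eqref{eq:variance} proves
\eqref{eq:main2}. \qed

\subsection{Proof of Theorem \ref{th:tail}}\label{app:tail}
At confidence level $1-e^{-z}$, the first half of the sample provides an effective sample size
$\tau\le n$ in every direction. The second half is used to show that the total posterior variance
is nevertheless at most of order $S_n+z/\tau$. Put $z_*=n^{1-1/\alpha}$, $m=\lceil n/2\rceil$ and
\[
\tau=\begin{cases}n,&z\le z_*,\\(n/z)^\alpha,&z_*<z\le n,\\1,&z>n.\end{cases}
\]
Then $z/\tau\le\Delta_n(z)$. Since $\Delta_n(Cz)\lesssim\Delta_n(z)$, it suffices to prove the claim
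with failure probability $Ce^{-cz}$.

\medskip\noindent{\bf Step 1 (lower bound for the precision).}
We show that, for a small constant $c_0>0$, the event
\[
\Omega_1=\{\hA_m\succeq c_0A_\tau\}
\]
has probability at least $1-Ce^{-cz}$. For $z>n$ it always holds, as
$\hA_m\succeq I\succeq A_1/(1+B)$. Let $z\le n$, and put
$z'=n\tau^{-1/\alpha}=\max\{z,z_*\}\le n$.

We use the following inequality \cite[Theorem 7.7.1]{Tropp}. Let $Y_i$ be independent centered
symmetric matrices with $Y_i\preceq bI$ and $\sum_i\IE Y_i^2\preceq\Sigma$, and let
$v=\|\Sigma\|_{\rm op}$. Then for $a\ge\sqrt v+b/3$
\[
\IP\Bigl(\lambda_{\max}\Bigl(\sum_iY_i\Bigr)>a\Bigr)
\le\frac{4\tr\Sigma}{v}\exp\Bigl(-\frac{a^2/2}{v+ba/3}\Bigr).
\]
It extends to operators on $H$ by compressing to increasing finite-dimensional subspaces. Take
\[
Y_i=\frac\tau mA_\tau^{-1/2}(T-T_{X_i})A_\tau^{-1/2},\qquad i\le m.
\]
Then $b=1/m\le2/z'$ is admissible, and Lemma \ref{lem:prior} gives
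\[
\sum_{i\le m}\IE Y_i^2\preceq\frac{\tau\ell_\tau}{m}\,\tau TA_\tau^{-1}
\preceq\frac{C}{z'}\,\tau TA_\tau^{-1}\eqqcolon\Sigma.
\]
Here $v\simeq1/z'$ and $\tr\Sigma/v\lesssim n$. With $a=1/2$ the failure probability is at most
$Cne^{-cz'}$. (If $z'$ is too small for the condition on $a$, this holds after enlarging $C$.) Since
$z'\ge n^{1-1/\alpha}$ and $\alpha>1$, the factor $n$ is absorbed by decreasing $c$. Outside the
failure event, $I+\frac\tau m\sum_{i\le m}T_{X_i}\succeq A_\tau/2$. As $\tau/m\le2$, this implies
$\hA_m\succeq A_\tau/4$.

\medskip\noindent{\bf Step 2 (noiseless estimator).}
The function $\hg^\circ$ minimizes
\[
\mathcal F(h)=\|h\|_H^2+\sum_{i\le n}\|h(X_i)-g_0(X_i)\|_\Y^2,
\]
and $\mathcal F(f)-\mathcal F(\hg^\circ)=\ip{f-\hg^\circ}{\hA_n(f-\hg^\circ)}_H$ for $f\in H$. On
$\Omega_1$ this gives $\|f-\hg^\circ\|^2\lesssim\mathcal F(f)/\tau$.

For i.i.d.\ variables $0\le Y_i\le b$ we have $\IE e^{Y_1/b}\le\exp(2\IE Y_1/b)$. Hence
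$\sum_iY_i\le2n\IE Y_1+bz$ with probability at least $1-e^{-z}$. For deterministic $f$ we thus have,
on $\Omega_1$ and outside an event of probability at most $e^{-z}$,
\begin{equation}\label{eq:oracle}
\|\hg^\circ-g_0\|^2\lesssim\frac1\tau\Bigl(\|f\|_H^2+n\|f-g_0\|^2+z\|f-g_0\|_\infty^2\Bigr).
\end{equation}
Choose $f=\sum_{j\le J}g_{0,j}\psi_j$ with $J=\lceil\tau^{1/(2r)}\rceil$. For $z>n$ we have $J=1$,
and the right-hand side is $O(z)$. Let $z\le n$. Then $J^{2r}\lesssim n$ and
$z\le z'\simeq nJ^{-2\rho-1}$. For any fixed $p\le q$ with $1/2<p<r+1/2$,
\[
\|f\|_H^2+n\|f-g_0\|^2\lesssim\sum_{j\le J}j^{2r-2p}+n\sum_{j>J}j^{-2p}\lesssim nJ^{1-2p}.
\]
Also $\|f-g_0\|_\infty\le\|g_0\|_\infty+C\sum_{j\le J}j^{\rho-q}$, whence
\[
z\|f-g_0\|_\infty^2\lesssim\begin{cases}
z,&q>\rho+1,\\ z\log(en)^2,&q=\rho+1,\\
zJ^{2\rho+2-2q}\lesssim nJ^{1-2p},&q<\rho+1.\end{cases}
\]
If $z\le z_*$, take $p=\min\{q,r\}$, so that $nJ^{1-2p}/\tau\simeq\delta_n^2$. If $z_*<z\le n$, take
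$p=\min\{q,\rho+1\}$, so that $nJ^{1-2p}/\tau\simeq n(z/n)^{\alpha+\gamma}$. In all cases
\eqref{eq:oracle} is $O(\delta_n^2+\Delta_n(z))$, with the stated logarithm when $q=\rho+1$.

\medskip\noindent{\bf Step 3 (posterior variance).}
We track the potential $\varphi(M)=\tr(TM^{-1})$ one sample at a time, in the spirit of \cite{SV}.
Condition on $X_1,\dots,X_m$ in $\Omega_1$, and let $M\succeq\hA_m$ be deterministic. Put
$Y=\varphi(M)-\varphi(M+T_X)$. By \eqref{eq:woodbury},
\[
0\le Y\le\|M^{-1/2}TM^{-1/2}\|_{\rm op}\tr T_X
\le\frac1{c_0\tau}\sum_j\kappa_j^2\|\psi_j\|_\infty^2\eqqcolon\frac1\lambda.
\]
Thus $\lambda\simeq\tau$. Since $e^{-x}\le1-x/2$ on $[0,1]$, we have
$\IE e^{-\lambda Y}\le e^{-\lambda\IE Y/2}$. With $a=1/(2+2B)$, the two inequalities in
\eqref{eq:onestep} give $\IE Y/2\ge\varphi(M)-\varphi(M+aT)$. Therefore
\[
\IE e^{\lambda\varphi(M+T_X)}\le e^{\lambda\varphi(M+aT)}.
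\]
Apply this successively to $X_n,\dots,X_{m+1}$ and use Markov's inequality. With conditional
probability at least $1-e^{-z}$,
\begin{equation}\label{eq:trace}
\varphi(\hA_n)\le\varphi\bigl(I+a(n-m)T\bigr)+z/\lambda\lesssim\delta_n^2+z/\tau.
\end{equation}

\medskip\noindent{\bf Step 4 (conclusion).}
Given the design, $\hg-\hg^\circ$ is a centered Gaussian vector whose covariance in $H$ is at most
$\hA_n^{-1}$. Its covariance in $L^2(K)$ thus has trace at most $\varphi(\hA_n)$ and, on $\Omega_1$,
operator norm at most $1/(c_0\tau)$. By Gaussian concentration,
\[
\|\hg-\hg^\circ\|\le\varphi(\hA_n)^{1/2}+\bigl(2z/(c_0\tau)\bigr)^{1/2}
\]
with conditional probability at least $1-e^{-z}$. Together with Steps 1--3 this proves
\eqref{eq:tail}. For a posterior draw in place of $\hg$, the covariance is at most $2\hA_n^{-1}$,
and the same argument applies. \qed

\subsection{Proof of Proposition \ref{prop:sharp}}\label{app:sharp}
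Let $\Gamma(x,x')=\sum_j\kappa_j^2\psi_j(x)\psi_j(x')$ denote the prior kernel.

\medskip\noindent{\bf Step 1 (construction for (i)).}
If $\rho=0$, let $K=\{0,1\}^\IN$ with the uniform measure, realized as the Cantor set. Take
$\psi_1=1$ and $\kappa_1=1$. At level $k\ge0$ take the $2^k$ Walsh functions whose last active digit
is $k+1$, each with weight $2^{-kr}$.

If $\rho>0$, let $K=\{0\}\cup\bigcup_{k\ge0}K_k$. Here $K_k\subset(2^{-k-1},2^{-k}]$ consists of
$2^k$ points, each of mass $\mu_k=c2^{-k(2\rho+1)}$. At level $k$ take the normalized Walsh basis of
$K_k$, extended by zero, with weight $2^{-kr}$. Its supremum norm is
$(2^k\mu_k)^{-1/2}\simeq2^{k\rho}$.

Both bases are continuous and satisfy \eqref{eq:poly}. In both cases, for each $k\ge1$ and
$\kappa=2^{-kr}$, there are disjoint sets $F_+,F_-$ of mass $\mu/2$ each such that
\begin{enumerate}[label=(\alph*)]
\item $\mu\le1/2$ and $\kappa^2\simeq\mu^\alpha$;
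\item $\psi=\mu^{-1/2}(\mathbf 1_{F_+}-\mathbf 1_{F_-})$ satisfies $T\psi=\kappa^2\psi$;
\item on $(F_+\cup F_-)^2$, the kernel $\Gamma$ differs from a constant by $O(\kappa^2/\mu)$.
\end{enumerate}
For $\rho>0$ take two points of $K_k$, where $\Gamma$ is diagonal. For $\rho=0$ take the two halves
of a cylinder of depth $k$. The levels below $k$ are constant on this cylinder, and the others
contribute at most $\sum_{k'\ge k}2^{k'(1-2r)}\lesssim\kappa^2/\mu$ to $\Gamma$.

\medskip\noindent{\bf Step 2 (proof of (i)).}
Let $\psi$ be any unit vector with $T\psi=\kappa^2\psi$. Put $\boldsymbol v=(\psi(X_i))_i$ and
$\boldsymbol\Gamma=(\Gamma(X_i,X_{i'}))_{i,i'}$. Since $g_0=0$, we have
$\ip{\hg}{\psi}=\kappa^2\boldsymbol v^\top(I+\boldsymbol\Gamma)^{-1}(E_i)_i$. Given the design, this
is a centered normal variable. By Cauchy--Schwarz, applied twice, its standard deviation is
\begin{equation}\label{eq:sd}
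\kappa^2|(I+\boldsymbol\Gamma)^{-1}\boldsymbol v|
\ge\frac{\kappa^2|\boldsymbol v|^3}{|\boldsymbol v|^2+\boldsymbol v^\top\boldsymbol\Gamma\boldsymbol v}.
\end{equation}
For $z\ge1$, the square of such a variable exceeds $z$ times its variance with probability at least
$e^{-Cz}$.

If $z\le z_*=n^{1-1/\alpha}$, then $\Delta_n(z)\le2z/n$, and we take $\psi=\psi_1$. For large $n$ we
have $|\boldsymbol v|^2\ge n/2$ with probability at least $1/2$. Also
$\|\boldsymbol\Gamma\|_{\rm op}\le nB$. So \eqref{eq:sd} is at least $cn^{-1/2}$, which proves the
claim.

If $z>z_*$, take $\psi$ from Step 1 with $\mu\simeq\min\{z/n,1\}$. Let
$N=\lceil\mu/\kappa^2\rceil\simeq\mu^{1-\alpha}$. Then $N\lesssim z_*\lesssim n\mu$, and $2N\le n$
for large $n$. The probability that each of $F_+,F_-$ contains exactly $N$ design points is at least
\[
\binom n{2N}(\mu/2)^{2N}(1-\mu)^n\ge\Bigl(\frac{n\mu}{4N}\Bigr)^{2N}e^{-2n\mu}\ge e^{-Cz}.
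\]
On this event $|\boldsymbol v|^2=2N/\mu\simeq\kappa^{-2}$ and $\sum_iv_i=0$. By (c),
$\boldsymbol v^\top\boldsymbol\Gamma\boldsymbol v\lesssim\kappa^2N^2/\mu^2\simeq\kappa^{-2}$. So
\eqref{eq:sd} is at least $c\kappa$. Since $z\kappa^2\simeq z\mu^\alpha\simeq\Delta_n(z)$, the claim
follows.

\medskip\noindent{\bf Step 3 (proof of (ii)).}
Here $\rho>0$. In the second construction of Step 1, replace each point of $K_k$ by a pair of
points, each of mass $\mu_k\simeq2^{-k(2\rho+1)}$. Let the values of $G$ on different pairs be
independent, with covariance on each pair equal to
\[
\begin{pmatrix}b_k&\sqrt{b_k}\\ \sqrt{b_k}&2\end{pmatrix},\qquad b_k=2^{k(2\rho+1-2r)}\ge1.
\]
This matrix has eigenvalues of orders $b_k$ and $1$. So level $k$ contributes to $T$ exactly $2^k$
eigenvalues of order $2^{-2kr}$ and $2^k$ eigenvalues of order $\mu_k\lesssim2^{-2kr}$. Sorting
gives $\kappa_j\simeq j^{-r}$, and the indices from level $k$ satisfy $j\gtrsim2^k$. As
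eigenfunctions we take tensor products of Walsh vectors with the two eigenvectors of the matrix.
They are bounded by $C2^{k\rho}$, so \eqref{eq:poly} holds.

Choose $k$ with $n\mu_k\simeq1$. For each pair at level $k$, with probability at least $c$, the
second point is sampled exactly once and the first is never sampled. The posterior mean at the
first point is then $\sqrt{b_k}/3$ times a standard normal variable. Summing over the pairs gives
$\IE\|\hg\|^2\gtrsim2^k\mu_kb_k\simeq n^{-(2r-1)/(2\rho+1)}$. \qed

\subsection{Proof of Theorem \ref{th:minimax}}\label{app:minimax}
We use a version of Assouad's lemma \cite[Section 2.7]{Tsy} that allows a few vertices to be
missing.

\begin{lemma}\label{lem:assouad}
Let $\mathcal J$ be a finite index set and let $0\le a_j\le1/(2\sqrt n)$. Suppose that a class of
operators contains $g_\epsilon=\sum_{j\in\mathcal J}\epsilon_ja_j\psi_j$ for at least a fraction
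$31/32$ of the vectors $\epsilon\in\{\pm1\}^{\mathcal J}$. Then its minimax risk is at least
$\frac18\sum_ja_j^2$.
\end{lemma}
\begin{proof}
Count only the loss in the coordinates $\mathcal J$, and clip the $j$th estimated coefficient to
$[-a_j,a_j]$. This does not increase the loss, which is now at most $4\sum_ja_j^2$.

The Kullback--Leibler divergence between the data laws under $g$ and $g'$ is $\frac n2\|g-g'\|^2$.
For sign vectors that differ in one coordinate it is at most $1/2$. By Pinsker's inequality, so is
the total variation distance. For uniform $\epsilon$, each sign is therefore misjudged with
probability at least $1/4$, and the average risk is at least $\frac14\sum_ja_j^2$. The excluded sign
vectors contribute at most $\frac18\sum_ja_j^2$ to this average.
\end{proof}

Take $a_j=\frac12\min\{\kappa_j,n^{-1/2}\}$ and let $\mathcal J$ exhaust the indices. This gives the
lower bound in Theorem \ref{th:minimax}. The upper bound follows from \eqref{eq:main1}, since
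$\sup_{g_0\in\Theta}R_n(g_0)=S_n$. \qed

\section{Proofs of Section \ref{sec:applications}}\label{app:applications}

\subsection{Proof of Lemma \ref{lem:legendre}}
Let $f_k=\ip{g\circ\sigma}{\eta_k}_\Y$ and fix $d\in\IN$. Around any $\boldsymbol y\in[-1,1]^\IN$,
the closed polydisc with radii $\varrho_1,\dots,\varrho_d$ in the first $d$ variables is mapped into
$O$. Parseval's identity on its distinguished boundary gives
\begin{equation}\label{eq:polydisc}
\sum_k\theta_k^{-2t}\sum_{\pmu\in\IN_0^d}\frac{\varrho^{2\pmu}}{(\pmu!)^2}
|\partial^\pmu f_k(\boldsymbol y)|^2\le M^2.
\end{equation}
The univariate Legendre polynomials satisfy
\[
(-1)^l\frac{\mathrm d^l}{\mathrm dy^l}\Bigl[(1-y^2)^lL_m^{(l)}\Bigr]=\frac{(m+l)!}{(m-l)!}L_m,
\qquad0\le l\le m.
\]
Put $c_{\pnu\pmu}=\prod_j(\nu_j+\mu_j)!/(\nu_j-\mu_j)!$, and consider the weight
$\prod_j(1-y_j^2)^{\mu_j}\le1$. Integration by parts shows that the $\partial^\pmu L_\pnu$ with
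$\pmu\le\pnu\in\IN_0^d$ are orthogonal for this weight, with squared norms $c_{\pnu\pmu}$. It also
shows that their inner products with $\partial^\pmu f_k$ are $c_{\pnu\pmu}\ip{g}{\psi_{\pnu,k}}$.
By Bessel's inequality,
\[
\int|\partial^\pmu f_k|^2\,\mathrm d\pi
\ge\sum_{\pmu\le\pnu\in\IN_0^d}c_{\pnu\pmu}\ip{g}{\psi_{\pnu,k}}^2.
\]
Now integrate \eqref{eq:polydisc} and use
\[
\sum_{\pmu\le\pnu}\frac{\varrho^{2\pmu}c_{\pnu\pmu}}{(\pmu!)^2}
=\prod_j\sum_{l\le\nu_j}\binom{\nu_j}l\binom{\nu_j+l}l\varrho_j^{2l}\ge w_\pnu.
\]
Letting $d\to\infty$ finishes the proof. \qed

\subsection{Proof of Theorem \ref{th:holo}}
\noindent{\bf Step 1 (upper bound).}
For $p\ge1/(2q-1)$ we have $2\varsigma p>1$, and therefore
\begin{equation}\label{eq:product}
\sum_\pnu w_\pnu^{-p}\prod_j(2\nu_j+1)=\prod_j\sum_{m\ge0}(2m+1)(1+\varrho_j^2)^{-pm}<\infty.
\end{equation}
Taking $p=2q/(2q-1)$ shows $\sum_{\pnu,k}\kappa_{\pnu,k}^2\|\psi_{\pnu,k}\|_\infty^2<\infty$. So
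Assumption \ref{ass:B} holds by Lemma \ref{lem:prior}. By Theorem \ref{th:risk}, it remains to bound
$R_n(g_0)+S_n$.

Let $\vartheta=(2q-1)/(2q)$. Then
$\kappa_{\pnu,k}^{-2\vartheta}=w_\pnu k^{2q-1}\lesssim w_\pnu\theta_k^{-2t}$. Since
$(1+x)^{-2}\le x^{-\vartheta}$, Lemma \ref{lem:legendre} gives
\[
\sum_{\pnu,k}\frac{\ip{g_0}{\psi_{\pnu,k}}^2}{(1+n\kappa_{\pnu,k}^2)^2}\lesssim M^2n^{-\vartheta}.
\]
The remaining part of $R_n(g_0)$ is at most $S_n$. Comparing the sum over $k$ with an integral and
using \eqref{eq:product}, we get
\[
S_n\le\sum_\pnu\int_0^\infty\frac{\mathrm dx}{n+w_\pnu^{2q/(2q-1)}x^{2q}}
\lesssim n^{-\vartheta}\sum_\pnu w_\pnu^{-1/(2q-1)}\lesssim n^{-\vartheta}.
\]
This proves (i).

\medskip\noindent{\bf Step 2 (lower bound from the output).}
The minimax risk is nonincreasing in $n$, so we may assume that $n$ is large. Put $a=1/(2\sqrt n)$.
The constant operators $a\sum_{k\le N}\epsilon_k\eta_k$ have squared $\Y^t$-norm $O(a^2N^{2t+1})$.
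They lie in $\mathcal H$ for $N=\lfloor cn^{1/(2t+1)}\rfloor$. Lemma \ref{lem:assouad} gives the
lower bound $Na^2/8\simeq n^{-2t/(2t+1)}$.

\medskip\noindent{\bf Step 3 (lower bound from the input).}
We use multilinear forms of high order with random signs, as in the Kahane--Salem--Zygmund
construction \cite{Kah}. Fix $m\in\IN$; constants may depend on $m$. For independent uniform signs
$\epsilon_{\boldsymbol i}$, $\boldsymbol i\in\{1,\dots,N\}^m$, let
\[
\mathcal T_\epsilon(v^1,\dots,v^m)=\sum_{\boldsymbol i}\epsilon_{\boldsymbol i}\,v^1_{i_1}\cdots v^m_{i_m}.
\]
For fixed real unit vectors, Hoeffding's inequality gives
$\IP(|\mathcal T_\epsilon|>b)\le2e^{-b^2/2}$. The unit sphere of $\IR^N$ has a $1/(2m)$-net with at
most $(4m+1)^N$ points. By multilinearity, the supremum of $|\mathcal T_\epsilon|$ over real unit
vectors is at most twice its maximum over the net. Passing to complex vectors costs at most a
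factor $2^m$. A union bound therefore shows that, for at least $31/32$ of all signs,
\begin{equation}\label{eq:tensor}
|\mathcal T_\epsilon(v^1,\dots,v^m)|\le C\sqrt N\,|v^1|\cdots|v^m|\qquad\text{for all }v^l\in\IC^N.
\end{equation}

Let $y_j(x)=\ip{x}{\phi_j}_\X/(R\theta_j^s)$, extended complex linearly. Split
$(y_j(x))_{j\le mN}$ into $m$ consecutive blocks $v^1(x),\dots,v^m(x)$ of length $N$, and set
\[
g_\epsilon(x)=3^{m/2}a\,\mathcal T_\epsilon\bigl(v^1(x),\dots,v^m(x)\bigr)\,\eta_1.
\]
Since $L_1(y)=\sqrt3\,y$, this polynomial is a sum of $N^m$ distinct basis functions
$\psi_{\pnu,1}$ with coefficients $\pm a$. Since $O$ is bounded, $|v^l(x)|\lesssim N^s$ on $O$. For
the signs in \eqref{eq:tensor} we get
\[
\sup_O\|g_\epsilon\|_{\Y^t}\lesssim aN^{ms+1/2}.
\]
These operators thus lie in $\mathcal H$ for $N=\lfloor cn^{1/(2ms+1)}\rfloor$. Lemma
\ref{lem:assouad} gives the lower bound
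\[
\tfrac18N^ma^2\simeq n^{-1+\frac m{2ms+1}}.
\]
The exponent tends to $-(2s-1)/(2s)$ as $m\to\infty$. Together with Step 2, this proves (ii). \qed

\end{document}
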